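\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thetable}{\Roman{table}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ee}{\bm{e}}
\newcommand{\vv}{\bm{v}}
\newcommand{\uu}{\bm{u}}
\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\ww}{\bm{w}}
\newcommand{\KK}{\bm{K}}
\newcommand{\PP}{\bm{P}}
\newcommand{\pp}{\bm{\pi}}
\newcommand{\result}[1]{{\bfseries\boldmath #1}}

\title{Mass Formula and Mass Bounds for the $\kappa$-Meson\\
of the Chiral Scalar Nonet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The light scalar nonet is examined as a chiral partner of the $\pi$-nonet in
the $SU(3)$ linear $\sigma$ model with any number of nonets and an arbitrary
invariant potential, at the tree level and to all orders in flavor breaking.
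First, it is shown that chiral symmetry imposes exactly one vector relation on
the scalar mass matrices. With the lattice values of $f_K/f_\pi$, $m_s/\hat m$
and the $K_{l3}$ form factor $f_+(0)$, this relation excludes a single nonet.
For two nonets it has no free parameter, and $K_0^*(1430)$ requires a partner
with $m_\kappa=0.74\pm0.02$ GeV and a $q\bar q$ content of $(44\pm4)\%$.
Furthermore, for an arbitrary number of nonets, the best possible upper bound
on the lightest strange scalar mass is derived. It lies below 1.04 GeV if the
kaon is at least half $q\bar q$. A $\kappa$ lighter than 0.71 GeV is always
less than half $q\bar q$.
\end{abstract}

\section[Introduction]{Introduction\\
---{\it The $\sigma$-nonet and the $f_K/f_\pi$ problem}---}

Dispersive analyses have established the scalar mesons $\sigma$ and $\kappa$,
with poles at about $441-272i$ MeV~\cite{CCL} and $648-280i$ MeV~\cite{kappa},
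respectively. Unitarized chiral amplitudes connect them, together with
$a_0(980)$ and $f_0(980)$, to a flavor octet and a singlet~\cite{Oller,PRR}.
The role of this $\sigma$-nonet in \emph{chiral} symmetry is less clear.
Ishida~\cite{Ishida} argued, using the $SU(3)$ linear $\sigma$ model
(L$\sigma$M), that it forms a linear representation with the $\pi$-nonet.
In that work $m_\kappa\simeq0.9$ GeV was an input, and it required
$1.33<f_K/f_\pi<1.43$, while the actual ratio is 1.20.

Two remedies have since been studied with spin-zero fields.\footnote{Models
with vector and axial-vector fields~\cite{eLSM}, whose fits favor a chiral
partner above 1 GeV, are outside the class treated here.}
Kuroda, Harada, Matsuzaki and Jido~\cite{KHMJ} added an anomaly-induced
breaking term (see also Refs.~\cite{Mou,KTT}). They fitted the light nonet with
the physical $f_K/f_\pi$, but obtained $m_s/\hat m=32.3$ instead of 27.2.
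Fariborz, Jora and Schechter~\cite{FJS05,FJS09} developed a model with a
second, four-quark nonet~\cite{BFMNS}. Their treatment of a general two-nonet
potential~\cite{FJS05} is the closest to the present one. It takes both strange
scalar masses as inputs and leaves one mixing parameter free. Their specific
potential~\cite{FJS09} gives $m_\kappa=1.07$ GeV for $m_s/\hat m=30$.

In this paper we determine what linear chiral symmetry requires of the scalar
masses when neither the potential nor the number of nonets is specified.
The additional datum which makes this possible is $f_+(0)$. The idea of
relating $f_+(0)$ to the $\kappa$ is due to Glashow and Weinberg~\cite{GW},
who kept a single pole in each of the $\pi$, $K$ and $\kappa$ channels.
No pole dominance is assumed here.

In \S2 the Ward identities are reduced to one relation among mass matrices,
and it is proved that there is no other. In \S3.1 the pseudoscalar data are
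introduced and the single-nonet assignment is excluded. In \S3.2 the $\kappa$
mass is predicted for two nonets. In \S3.3 bounds valid for any number of
nonets are derived, including one for the $\sigma$. The results and their
limitations are summarized in \S4.

\section{Scalar mass formula for an arbitrary potential}

We consider $N$ nonets $B_\alpha=s_\alpha+i\phi_\alpha$, each transforming as
$B_\alpha\to LB_\alpha R^\dagger$, with the Lagrangian
\begin{equation}
\mathcal{L}=\frac12\sum_{\alpha=1}^N
\langle\partial_\mu B_\alpha\partial^\mu B_\alpha^\dagger\rangle
-V(B_1,\dots,B_N)+\langle Js_1\rangle ,\qquad
J=\mathrm{diag}\{j_n,j_n,j_s\}.
\label{lag}
\end{equation}
Here $\langle\ \rangle$ is the trace, $j_n>0$, and
$j_s/j_n=m_s/\hat m\equiv r>1$. The potential $V$ is any smooth function
invariant under $SU(3)_L\times SU(3)_R$, $P$ and $C$. It may break $U_A(1)$ in
any way and need not be renormalizable.\footnote{Chiral singlets such as
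glueballs may be added. They only enlarge the iso-singlet mass matrices.}
Any breaking term linear in the fields and in the quark masses takes the above
form after a rotation of the index $\alpha$. Thus $B_1$ represents the operator
$\bar qq$, and we call the weight of $B_1$ in a state its $q\bar q$ content.
Vectors in the index $\alpha$ are written in boldface, and
$\ee=(1,0,\dots,0)$.

We work at the tree level, in a vacuum
$\Sigma=\mathrm{diag}\{\bm a,\bm a,\bm b\}$ with a positive definite
squared-mass matrix $\M^2=V''(\Sigma)$. Let $\Phi$ denote all $18N$ real
fields, and write the breaking term as $\J\cdot\Phi$. Each chiral generator is
an antisymmetric matrix $T$ with $V'(\Phi)\cdot T\Phi=0$. Differentiating this
and using $V'(\Sigma)=\J$, we obtain the well-known Ward
identities~\cite{GW,SU,FJS05}
\begin{equation}
\M^2\,T\Sigma=T\J .
\label{ward}
\end{equation}
The broken generators have the quantum numbers of $\pi$, $K$, $\kappa$ and
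$\eta_8$. For the first three, Eq.~(\ref{ward}) reads
\begin{equation}
\M_i^2\,\vv_i=h_i\,\ee\qquad(i=\pi,K,\kappa),
\label{ward3}
\end{equation}
where the $\M_i^2$ are $N\times N$ matrices and
\begin{equation}
\begin{aligned}
\vv_\pi&=\sqrt2\,\bm a, & \vv_K&=(\bm b+\bm a)/\sqrt2, &
\vv_\kappa&=(\bm b-\bm a)/\sqrt2,\\
h_\pi&=\sqrt2\,j_n, & h_K&=(j_s+j_n)/\sqrt2, & h_\kappa&=(j_s-j_n)/\sqrt2 .
\end{aligned}
\label{vh}
\end{equation}
For the last one, in the $(n\bar n,s\bar s)$ basis, it reads
\begin{equation}
\M_\eta^2X=Y,\qquad X=(\sqrt2\,\bm a,\,-2\bm b),\qquad
Y=(\sqrt2\,j_n\ee,\,-2j_s\ee).
\label{eta}
\end{equation}
Since $\vv_\kappa=\vv_K-\vv_\pi$, Eq.~(\ref{ward3}) gives the mass formula
\begin{equation}
(r-1)\,\M_\kappa^{-2}\ee=(r+1)\,\M_K^{-2}\ee-2\,\M_\pi^{-2}\ee .
\label{master}
\end{equation}

We now prove the converse. Take any positive definite $\M_\pi^2$, $\M_K^2$ and
$\M_\kappa^2$ satisfying Eq.~(\ref{master}), and define $\bm a$ and $\bm b$ by
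Eqs.~(\ref{ward3}) and (\ref{vh}). Positivity gives $0<a_1<b_1$. Hence
$X\cdot Y>0$, so Eq.~(\ref{eta}) has positive definite solutions, and we take
any of them. For the iso-triplet and iso-singlet scalars we take
\emph{arbitrary} positive definite matrices. The resulting $\M^2$ satisfies
Eq.~(\ref{ward}). It also commutes with the stabilizer $H$ of $\Sigma$, which
is generated by isospin, hypercharge, $P$ and $C$.

In a thin tube around the group orbit of $\Sigma$, every field has the form
$\Phi=g(\Sigma+n)$, where $g$ is a symmetry transformation and $n$ is normal to
the orbit at $\Sigma$. This form is unique up to $H$. Therefore
\begin{equation}
V\bigl(g(\Sigma+n)\bigr)=\J\cdot n+\tfrac12\,n\cdot\M^2n
\label{pot}
\end{equation}
defines a smooth invariant function in the tube. The vector $\J$ is normal to
the orbit, so $V'(\Sigma)=\J$. The matrices $V''(\Sigma)$ and $\M^2$ agree
between normal vectors by construction. They agree on tangent vectors because
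both satisfy Eq.~(\ref{ward}). Thus $V''(\Sigma)=\M^2$, and $\Sigma$ is a
strict local minimum of $V-\J\cdot\Phi$.

This minimum can be made global. Since $0<a_1<b_1$ and $0<j_n<j_s$, von
Neumann's trace inequality shows that $\J\cdot g\Sigma$ is largest only for
$g\Sigma=\Sigma$. The orbit is compact, so $\Sigma$ is the unique minimum in a
sufficiently thin tube. We then join Eq.~(\ref{pot}), by a smooth cutoff in
$|n|$, to the function $C(1+|\Phi|^2)$ outside. For large $C$ this creates no
lower point.

Hence \result{Eq.~(\ref{master}) is the only restriction which linear chiral
symmetry places on the scalar mass matrices at given quark masses.}
In particular, the masses of $\sigma$, $a_0$ and $f_0$ can always be
accommodated, whether or not they obey the Gell-Mann Okubo formula tested in
Ref.~\cite{Ishida}. The assignment must be tested in the $\kappa$ channel.

\section{Properties of the scalar mesons required by the $\pi$-nonet}

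\subsection{Pseudoscalar data and the single-nonet assignment}

We use the isospin-symmetric values $m_\pi=135.0$ MeV and $m_K=494.6$ MeV,
and the lattice averages~\cite{FLAG24}\footnote{The average for the charged
mesons is $f_{K^\pm}/f_{\pi^\pm}=1.1934(19)$. We have raised it by 0.3\% to
remove strong isospin breaking, and enlarged the error.}
\begin{equation}
f_K/f_\pi=1.197(3),\qquad r=27.23(8),\qquad f_+(0)=0.9698(17).
\label{input}
\end{equation}
For the lowest excited pseudoscalars, $\pi(1300)$ and $K(1460)$~\cite{PDG}, we
take $m_{\pi'}=1.30(10)$ GeV and $m_{K'}=1.46(6)$ GeV. Numbers given without
errors refer to the central values.

For $P=\pi,K$, let $\PP$ be the unit eigenvector of $\M_P^2$ for the lightest
state, and put $\ee\cdot\PP=\cos\theta_P$. The $q\bar q$ content is
$Z_P=\cos^2\theta_P$. The axial Noether current gives $f_P=\PP\cdot\vv_P$,
which we choose positive. Then Eq.~(\ref{ward3}) yields
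\begin{equation}
f_Pm_P^2=h_P\cos\theta_P,\qquad
\zeta\equiv\frac{\cos\theta_\pi}{\cos\theta_K}
=\frac{r+1}{2}\,\frac{f_\pi m_\pi^2}{f_Km_K^2}=0.8785,
\label{zeta}
\end{equation}
and
\begin{equation}
h_\kappa\cos\theta_K=\frac{r-1}{r+1}f_Km_K^2\equiv G
=0.2721\,f_\pi\ \mathrm{GeV}^2 .
\label{G}
\end{equation}

The bilinear part of the vector Noether current is diagonal in $\alpha$. Its
linear part is a gradient, so scalar exchange contributes only to $f_-$.
The form factor is therefore an overlap, as in the usual interpretation of the
Ademollo-Gatto theorem~\cite{AG}:
\begin{equation}
f_+(0)=\KK\cdot\pp\equiv\cos\delta,\qquad \sin\delta=0.2439 .
\label{overlap}
\end{equation}
In the space spanned by the three vectors we can now choose axes such that
\begin{equation}
\begin{gathered}
\KK=(1,0,0),\qquad \ee=(\cos\theta_K,\sin\theta_K,0),\qquad
\pp=(\cos\delta,-p,-q),\\
p=\frac{\cos\delta-\zeta}{\tan\theta_K},\qquad q=\sqrt{\sin^2\delta-p^2}.
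\end{gathered}
\label{frame}
\end{equation}
For every $N$, their geometry thus depends on the one parameter $Z_K$.
Reality of $q$ requires
\begin{equation}
\tan\theta_K\ge0.3743,\qquad Z_K\le0.877,\qquad Z_\pi=\zeta^2Z_K\le0.677 .
\label{Zmax}
\end{equation}

We next separate the excited states by writing $\vv_P=f_P\PP+\xx_P$. Here
\begin{equation}
\xx_P=h_P\M_P^{-2}(\ee-\cos\theta_P\,\PP),\qquad \xx_P\cdot\PP=0,\qquad
|\xx_P|\le\epsilon_P\tan\theta_P ,
\label{x}
\end{equation}
with $\epsilon_P=f_Pm_P^2/m_{P'}^2$. Numerically, $\epsilon_K=0.1374f_\pi$ and
$\epsilon_\pi=0.0108f_\pi$. The mass formula (\ref{master}) becomes
\begin{equation}
\vv_\kappa=h_\kappa\M_\kappa^{-2}\ee=f_K\KK-f_\pi\pp+\xx_K-\xx_\pi .
\label{vk}
\end{equation}

A single nonet has $\zeta=1$ and $f_+(0)=1$, in conflict with
Eq.~(\ref{input}) for every potential. Nor can an unmixed $\kappa(900)$ be
recovered by adding nonets. Suppose that a strange scalar of mass $m$ is purely
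$q\bar q$ (eigenvector $\ee$), or lies in the same chiral multiplet as the kaon
(eigenvector $\KK$). In both cases $\KK\cdot\vv_\kappa=G/m^2$, and
Eq.~(\ref{vk}) gives
\begin{equation}
\bigl|\,G/m^2-(f_K-f_\pi\cos\delta)\bigr|=|\KK\cdot\xx_\pi|
\le\epsilon_\pi\sin\delta\,\tan\theta_\pi .
\end{equation}
For any $Z_K\ge1/6$ this confines $m$ to the range 1.07--1.12 GeV.

More general breaking terms do not rescue a single nonet either. Replace
$\J\cdot\Phi$ by $\J\cdot O(\Phi)$, where $O$ is any function transforming like
$B_1$. Then $\M^2T\Sigma$ is the gradient of $T\J\cdot O$ at $\Sigma$, and
hence $T\Sigma\cdot\M^2T\Sigma=T\J\cdot TO(\Sigma)$. Eliminating the two
independent entries of the diagonal matrix $O(\Sigma)$, we find
\begin{equation}
\frac{\vv_\kappa\cdot\M_\kappa^2\vv_\kappa}{r-1}
=\frac{\vv_K\cdot\M_K^2\vv_K}{r+1}-\frac{\vv_\pi\cdot\M_\pi^2\vv_\pi}{2}.
\end{equation}
For $N=1$ this is a sum rule of the Glashow-Weinberg type~\cite{GW},
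\begin{equation}
(f_K-f_\pi)^2m_\kappa^2
=(r-1)\left[\frac{f_K^2m_K^2}{r+1}-\frac{f_\pi^2m_\pi^2}{2}\right],
\end{equation}
and it gives $m_\kappa=1.49(1)$ GeV. The light $\kappa$ of Ref.~\cite{KHMJ} is
therefore tied to the large value of $r$ found there. No further
non-derivative term linear in the quark masses can change this.

\subsection{Two nonets and the mass of the $\kappa$}

For $N=2$ the three vectors lie in a plane. Thus $q=0$, and the limits in
Eq.~(\ref{Zmax}) are attained:
\begin{equation}
\tan\theta_K=\frac{\cos\delta-\zeta}{\sin\delta},\qquad
\theta_K=20.5^\circ,\qquad \theta_\pi=\theta_K+\delta=34.6^\circ .
\end{equation}
This fixes the parameter left free in Ref.~\cite{FJS05}. We return to the basis
$\ee=(1,0)$, in which $\PP=(\cos\theta_P,-\sin\theta_P)$ and
$\xx_P=\epsilon_P\tan\theta_P\,(\sin\theta_P,\cos\theta_P)$.
Equation~(\ref{vk}) then determines $\M_\kappa^{-2}\ee\equiv(\mu,\nu)$:
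\begin{equation}
\begin{aligned}
h_\kappa\mu&=f_K\cos\theta_K-f_\pi\cos\theta_\pi
+\epsilon_K\frac{\sin^2\theta_K}{\cos\theta_K}
-\epsilon_\pi\frac{\sin^2\theta_\pi}{\cos\theta_\pi}=0.3121f_\pi,\\
h_\kappa\nu&=(f_\pi-\epsilon_\pi)\sin\theta_\pi-(f_K-\epsilon_K)\sin\theta_K
=0.1908f_\pi .
\end{aligned}
\end{equation}
With $h_\kappa=0.2905f_\pi$ GeV$^2$, we have $\mu=1.074$ GeV$^{-2}$ and
$\nu=0.657$ GeV$^{-2}$.

Let $m_\kappa$ and $m_{\kappa'}$ be the two strange scalar masses. The
expectation value in $\ee$ of the characteristic equation
$(\M_\kappa^{-2}-m_\kappa^{-2})(\M_\kappa^{-2}-m_{\kappa'}^{-2})=0$ gives the
first relation below. The second, for the $q\bar q$ content, follows from
$\mu=Z_\kappa m_\kappa^{-2}+(1-Z_\kappa)m_{\kappa'}^{-2}$:
\begin{equation}
\left(\frac1{m_\kappa^2}-\mu\right)\left(\mu-\frac1{m_{\kappa'}^2}\right)=\nu^2,
\qquad
Z_\kappa=\frac{\mu-m_{\kappa'}^{-2}}{m_\kappa^{-2}-m_{\kappa'}^{-2}} .
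\label{two}
\end{equation}
Identifying $\kappa'$ with $K_0^*(1430)$, of mass $1.425(50)$ GeV~\cite{PDG},
we obtain
\begin{equation}
m_\kappa=0.74\pm0.02\ \mathrm{GeV},\qquad Z_\kappa=0.44\pm0.04 .
\label{pred}
\end{equation}
The errors are those of the inputs only.\footnote{The errors of $f_+(0)$,
$m_{\kappa'}$, $f_K/f_\pi$, $m_{K'}$, $r$ and $m_{\pi'}$ shift $m_\kappa$ by
15, 9, 6, 6, 4 and 2 MeV, respectively. They are added in quadrature.}
No property of a light scalar has been used. The modulus of the observed pole
position is 0.71 GeV. Table~\ref{tab:comp} compares the result with earlier
work.

\begin{table}[t]
\centering
\caption{Tree-level L$\sigma$M results compared with the data. Underlined
values are inputs or fitted quantities. For Ref.~\cite{FJS09}, $f_K/f_\pi$ and
$f_+(0)$ are evaluated from the condensates and mixing matrices listed there.}
\label{tab:comp}
\medskip
\begin{tabular}{lcccc}
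\hline\hline
 & $f_K/f_\pi$ & $m_s/\hat m$ & $f_+(0)$ & $m_\kappa$/GeV\\
\hline
$N=1$, Ref.~\cite{Ishida} & 1.33--1.43 & --- & 1 & \underline{0.905}\\
$N=1$, any $V$ & \underline{1.197} & 31.1 & 1 & 1.18\\
$N=1$, Ref.~\cite{KHMJ} & \underline{1.18} & 32.3 & 1 & \underline{0.86}\\
$N=2$, Ref.~\cite{FJS09} & 1.10 & \underline{30} & 1.00 & 1.07\\
$N=2$, any $V$, Eq.~(\ref{two}) & \underline{1.197} & \underline{27.23}
 & \underline{0.9698} & 0.74(2)\\
\hline
Data & 1.197(3) & 27.23(8) & 0.9698(17) & $0.65-0.28i$\\
\hline
\end{tabular}
\end{table}

This solution also admits the observed $\eta$ and $\eta'$ masses. It has
$X\cdot Y/X^2=0.3352$ GeV$^2$ and $Y^2/X^2=0.1380$ GeV$^4$. These are the
averages of $m^2$ and $m^4$ over $\eta$, $\eta'$ and $\eta(1295)$ with the
positive weights $\omega_k\simeq0.949$, 0.046 and 0.005. Take $\M_\eta^2$
diagonal with these masses, and give the fourth state zero weight. The vector
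with components $|X|\sqrt{\omega_k}$ and its image then have the same scalar
products as $X$ and $Y$. An orthogonal transformation therefore turns this
matrix into a solution of Eq.~(\ref{eta}).

By \S2, we conclude that \result{there is a two-nonet potential which
reproduces exactly the $\pi$-nonet masses, all three ratios in
Eq.~(\ref{input}), and the masses of $\sigma$, $a_0(980)$, $f_0(980)$,
$\pi'$, $K'$ and $K_0^*(1430)$. Every such potential has the light $\kappa$ of
Eq.~(\ref{pred}).}

\subsection{Bounds for any number of nonets}

We need the following elementary fact. For a fixed vector $\yy$, the vectors
$\xx=A\yy$ with $A$ symmetric and $0\le A\le\lambda$ fill the ball
\begin{equation}
|\xx|^2\le\lambda\,\xx\cdot\yy ,
\label{ball}
\end{equation}
which has the segment from $0$ to $\lambda\yy$ as a diameter. The inequality
follows from $A^2\le\lambda A$. Conversely, a point $\xx\ne0$ of the ball is
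obtained from $A=\xx\xx^T/(\xx\cdot\yy)$. For an interior point, $A$ can be
made positive definite by adding a small multiple of the projector orthogonal
to $\yy$.

By Eq.~(\ref{x}), $\xx_P$ lies in the ball $\mathcal B_P$ of the hyperplane
orthogonal to $\PP$, with diameter from $0$ to
\begin{equation}
\ww_P=\epsilon_P\left(\frac{\ee}{\cos\theta_P}-\PP\right),\qquad
|\ww_P|=\epsilon_P\tan\theta_P .
\end{equation}
For a unit vector $\uu$, the maximum of $\pm\uu\cdot\xx_P$ on this ball is
\begin{equation}
\Delta_P^\pm(\uu)=\tfrac12\Bigl[\,|\ww_P|\sqrt{1-(\uu\cdot\PP)^2}
\pm\uu\cdot\ww_P\Bigr].
\end{equation}
Hence Eq.~(\ref{vk}) implies
\begin{equation}
\uu\cdot\vv_\kappa\ge D(\uu)\equiv
f_K\,\uu\cdot\KK-f_\pi\,\uu\cdot\pp-\Delta_K^-(\uu)-\Delta_\pi^+(\uu).
\end{equation}
Suppose now that all strange scalars have masses of at least $m$. Then
$\vv_\kappa$ lies in the ball $\mathcal B_\kappa(m)$ with diameter from $0$ to
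$h_\kappa\ee/m^2$, so that
$\uu\cdot\vv_\kappa\le h_\kappa(1+\uu\cdot\ee)/2m^2$. The lightest strange
scalar therefore satisfies
\begin{equation}
m_\kappa^2\le m_{\max}^2(Z_K)\equiv
\inf_{D(\uu)>0}\ \frac{h_\kappa(1+\uu\cdot\ee)}{2D(\uu)} ,
\label{bound}
\end{equation}
where $\uu$ runs over the unit vectors of the three-dimensional space
(\ref{frame}). The right-hand side involves only $Z_K$ and the data of \S3.1,
with $m_{\pi'}$ and $m_{K'}$ serving as lower limits on the excited masses.

For every $N\ge3$ this bound is the best possible. The set
$\mathcal B_\kappa(m)+\mathcal B_\pi-\mathcal B_K$, formed in the space
(\ref{frame}), is compact and convex. The inequality $m\le m_{\max}$ says that
no plane separates the point $f_K\KK-f_\pi\pp$ from it. So at $m=m_{\max}$,
taken finite, there are points $\vv_\kappa$, $\xx_\pi$ and $\xx_K$ of the three
balls with $\vv_\kappa=f_K\KK-f_\pi\pp+\xx_K-\xx_\pi$. Here
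$\vv_\kappa\neq0$, since otherwise the same points would serve for every $m$.
For $m<m_{\max}$, $\vv_\kappa$ is then interior to $\mathcal B_\kappa(m)$, and
it remains so when $\xx_\pi$ and $\xx_K$ are moved slightly into the interiors
of their balls. Equation~(\ref{ball}) now supplies positive definite mass
matrices obeying Eq.~(\ref{master}), and \S2 supplies a potential. This model
reproduces the data and has no strange scalar below $m$.

Moreover, $m_{\max}$ does not increase with $Z_K$. To see this, add to a given
model a heavy free nonet with the breaking term $\tau\langle Js_{N+1}\rangle$.
The data and the lightest scalar mass are unchanged, while $Z_K$ becomes
$Z_K/(1+\tau^2)$. A bound obtained at one value of $Z_K$ thus holds at all
larger values.

Any trial vector in Eq.~(\ref{bound}) gives a valid bound, and four are listed
in Table~\ref{tab:bound}. In particular, \result{if the kaon is at least half
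$q\bar q$, there is a strange scalar meson below 1.04 GeV, whatever the
potential and the number of nonets.}\footnote{The error of $f_+(0)$ shifts
this value by about 0.015 GeV.}
For $K_0^*(1430)$ to be the lightest one, the kaon would have to be less than
one-sixth $q\bar q$.

\begin{table}[t]
\centering
\caption{Upper bounds on the lightest strange scalar mass from
Eq.~(\ref{bound}), rounded upward. Each holds for all $Z_K$ not less than the
value shown. The direction of $\uu$ refers to the axes of Eq.~(\ref{frame}),
and $f_\pi$ is set equal to 1.}
\label{tab:bound}
\medskip
\begin{tabular}{ccccccc}
\hline\hline
$Z_K$ & $p$ & $q$ & direction of $\uu$
 & $\frac12h_\kappa(1+\uu\cdot\ee)$/GeV$^2$ & $D(\uu)$ & bound/GeV\\
\hline
3/4 & 0.1581 & 0.1857 & $(4,5,9)$   & 0.2419 & 0.2785 & 0.94\\
1/2 & 0.0913 & 0.2262 & $(4,1,6)$   & 0.2858 & 0.2670 & 1.04\\
1/4 & 0.0527 & 0.2381 & $(14,1,12)$ & 0.3880 & 0.2476 & 1.26\\
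1/6 & 0.0408 & 0.2405 & $(11,1,6)$  & 0.4765 & 0.2426 & 1.41\\
\hline
\end{tabular}
\end{table}

The same relation limits the $q\bar q$ content of the light states. Let
$W(\Lambda)$ be the total $q\bar q$ content of the strange scalars with masses
up to $\Lambda$. Then $|\vv_\kappa|^2\ge h_\kappa^2W(\Lambda)/\Lambda^4$.
Put $f_*=|f_K\KK-f_\pi\pp|=0.3333f_\pi$. From Eqs.~(\ref{x}) and (\ref{vk}),
\begin{equation}
|\vv_\kappa|\cos\theta_K
\le f_*\cos\theta_K+\epsilon_K\sin\theta_K+\frac{\epsilon_\pi}{\zeta}
\le\sqrt{f_*^2+\epsilon_K^2}+\frac{\epsilon_\pi}{\zeta}=0.3728f_\pi .
\end{equation}
Dividing by Eq.~(\ref{G}), we find, with no assumption on $Z_K$,
\begin{equation}
W(\Lambda)\le\left(\frac{\Lambda}{0.85\ \mathrm{GeV}}\right)^4 .
\label{W}
\end{equation}
Thus \result{a $\kappa$ of mass 0.71 GeV or less is necessarily less than half
$q\bar q$.} Such a conclusion was previously drawn from particular two-nonet
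fits~\cite{FJS09}.

The $\sigma$ mass is free at given quark masses, but it is restricted by the
quark-mass dependence of $f_\pi$. Let $j_n$ vary from 0 to its physical value
at fixed $j_s$, and assume that the vacuum varies smoothly. Let $\bar m_\sigma$
be the smallest iso-singlet scalar mass met on the way. Differentiation of
$V'(\Sigma)=\J$ gives $d\vv_\pi=A\ee\,dh_\pi$, where $A$ is the $n\bar n$ block
of the inverse squared-mass matrix of the iso-singlet scalars. It obeys
$0\le A\le\bar m_\sigma^{-2}$. At $j_n=0$ the length of $\vv_\pi$ is the decay
constant $F$ in the $SU(2)$ chiral limit. We integrate, project on the physical
$\pp$ and use Eq.~(\ref{ball}), obtaining
$f_\pi-F\le h_\pi(1+\cos\theta_\pi)/2\bar m_\sigma^2$. By Eq.~(\ref{zeta}),
this is
\begin{equation}
\bar m_\sigma^2\le\frac{1+Z_\pi^{-1/2}}{2}\,\frac{m_\pi^2}{1-F/f_\pi}.
\end{equation}
With $f_\pi/F=1.062(7)$~\cite{FLAG21} and $Z_K\ge1/2$, the result is
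$\bar m_\sigma\le0.64(4)$ GeV for any $N$.

\section{Concluding Remarks}

We have found the complete set of restrictions on the tree-level scalar masses
in the L$\sigma$M of Eq.~(\ref{lag}). In Ref.~\cite{Ishida} a light $\kappa$
was an input, and it conflicted with $f_K/f_\pi$. Here it follows from
$f_K/f_\pi$, $m_s/\hat m$ and $f_+(0)$. Its mass is $0.74(2)$ GeV for two
nonets, and obeys the optimal bound (\ref{bound}) for more. The same data show
that it cannot be the unmixed $q\bar q$ partner of the kaon. The linear
realization of chiral symmetry is thus compatible with the masses of the
$\sigma$-nonet, but only with large mixing between at least two chiral
multiplets.

Some remarks on the scope of these results should be added. They are exact
statements about a class of tree-level models, and they do not determine
resonance poles in QCD. In chiral perturbation theory, about 0.023 of the
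deficit $1-f_+(0)=0.030$ comes from the $K\pi$ and $K\eta$ loops~\cite{GL}.
The tree-level $\kappa$ should therefore be regarded as representing the whole
low-lying $S$-wave strength. The error in Eq.~(\ref{pred}) does not include
this limitation, and the close agreement with the modulus of the pole may be
partly accidental. The masses of $a_0(980)$ and $f_0(980)$ are not predicted;
by \S2, they cannot be predicted from these data.

The two-nonet solution also has two phenomenological defects. First, for a
soft pion the $K\pi$ coupling of a strange scalar is proportional to the
overlap of its eigenvector with $\KK$. The squared overlap for the light state
is $\cos^2(48.5^\circ+20.5^\circ)=0.13$, where $\cos^248.5^\circ=Z_\kappa$.
At the tree level the large width therefore goes to the heavier state, contrary
to observation. Second, the solution has $f_{K'}=|\xx_K|\simeq5$ MeV, whereas
QCD sum rule analyses use about 22 MeV~\cite{JOP}, which would correspond to
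$Z_K\lesssim1/4$. Both points suggest that further multiplets are needed.
The bounds (\ref{bound}) and (\ref{W}) continue to hold when these are
spin-zero nonets. Their extension to spin-one fields, non-minimal kinetic terms
and loops remains open.

\begin{thebibliography}{99}
\bibitem{CCL} I.~Caprini, G.~Colangelo and H.~Leutwyler,
Phys.\ Rev.\ Lett.\ {\bf 96} (2006), 132001.
\bibitem{kappa} J.~R.~Pel\'aez and A.~Rodas,
Phys.\ Rev.\ Lett.\ {\bf 124} (2020), 172001. See also S.~Descotes-Genon and
B.~Moussallam, Eur.\ Phys.\ J.\ {\bf C48} (2006), 553.
\bibitem{Oller} J.~A.~Oller, Nucl.\ Phys.\ {\bf A727} (2003), 353.
\bibitem{PRR} J.~R.~Pel\'aez, P.~Rab\'an and J.~Ruiz de Elvira,
arXiv:2606.14634.
\bibitem{Ishida} M.~Ishida, Prog.\ Theor.\ Phys.\ {\bf 101} (1999), 661,
hep-ph/9902260.
\bibitem{eLSM} D.~Parganlija, P.~Kov\'acs, G.~Wolf, F.~Giacosa and
D.~H.~Rischke, Phys.\ Rev.\ {\bf D87} (2013), 014011.
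\bibitem{KHMJ} Y.~Kuroda, M.~Harada, S.~Matsuzaki and D.~Jido,
arXiv:1910.09146.
\bibitem{Mou} B.~Moussallam, hep-ph/0005245.
\bibitem{KTT} M.~Kawaguchi, K.~Tanaka and M.~Tanaka, arXiv:2608.30434.
\bibitem{FJS05} A.~H.~Fariborz, R.~Jora and J.~Schechter,
Phys.\ Rev.\ {\bf D72} (2005), 034001.
\bibitem{FJS09} A.~H.~Fariborz, R.~Jora and J.~Schechter,
Phys.\ Rev.\ {\bf D79} (2009), 074014.
\bibitem{BFMNS} D.~Black, A.~H.~Fariborz, S.~Moussa, S.~Nasri and J.~Schechter,
Phys.\ Rev.\ {\bf D64} (2001), 014031.
\bibitem{GW} S.~L.~Glashow and S.~Weinberg,
Phys.\ Rev.\ Lett.\ {\bf 20} (1968), 224.
\bibitem{SU} J.~Schechter and Y.~Ueda, Phys.\ Rev.\ {\bf D3} (1971), 2874.
\bibitem{FLAG24} Y.~Aoki et al., FLAG Review 2024, arXiv:2411.04268.
\bibitem{PDG} S.~Navas et al.\ (Particle Data Group),
Phys.\ Rev.\ {\bf D110} (2024), 030001.
\bibitem{AG} M.~Ademollo and R.~Gatto, Phys.\ Rev.\ Lett.\ {\bf 13} (1964), 264.
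H.~Leutwyler and M.~Roos, Z.~Phys.\ {\bf C25} (1984), 91.
\bibitem{FLAG21} Y.~Aoki et al., FLAG Review 2021, arXiv:2111.09849.
\bibitem{GL} J.~Gasser and H.~Leutwyler, Nucl.\ Phys.\ {\bf B250} (1985), 517.
\bibitem{JOP} M.~Jamin, J.~A.~Oller and A.~Pich,
Phys.\ Rev.\ {\bf D74} (2006), 074009.
\end{thebibliography}

\end{document}
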